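\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\bd}{\mathbf d}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Packing Hamilton Cycles in Sparse Random Graphs\\ with a Fixed Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_{n,\bd}$ be a uniformly random simple graph with a sparse degree sequence $\bd$ of minimum degree $\delta\ge k+1$, where $k\ge2$. We show that if $\bd$ is strongly $k$-balanced and satisfies a tail condition, then with high probability $G_{n,\bd}$ contains $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles and, for odd $k$, a further perfect matching. This proves a conjecture of Johansson. Our tail condition is weaker than the conjectured one: it admits every power law of exponent above $2+1/(\delta-k)$, and below this exponent there is no $k$-factor. We also characterise strong $k$-balance by the sign of an explicit function of one variable.
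\end{abstract}

\section{Introduction}

Let $\bd=(\bd_n)$ be a sequence of graphical degree sequences, and let $G_{n,\bd}$ be uniformly distributed on the simple graphs on $V=[n]$ with degrees $\bd_n$. We ask how many edge-disjoint Hamilton cycles $G_{n,\bd}$ contains when it has $m=O(n)$ edges. A graph has property $\cA_k$ if it contains $\lfloor k/2\rfloor$ Hamilton cycles and, when $k$ is odd, a matching of size $\lfloor n/2\rfloor$, all edge-disjoint. We write whp for ``with probability tending to $1$''.

Random regular graphs of fixed degree $d\ge3$ are whp Hamiltonian \cite{RW}, and have $\cA_d$ \cite{KW}. The best studied irregular model is the random graph with $cn$ edges conditioned on minimum degree at least $\delta$, which also describes the cores of random graphs \cite{KLS}. Bollob\'as, Cooper, Fenner and Frieze \cite{BCFF} proved that it has $\cA_{\delta-1}$ for large $c$. Anastos and Frieze \cite{AF} proved Hamiltonicity for $\delta=3$ and $c\ge2.67$. For every $c>\delta/2$, Anastos found a $(\delta-1)$-factor \cite{An1}. For $\delta\ge4$ he also obtained $\cA_{\delta-1}$ with either the last cycle weakened to a 2-factor or the matching weakened to an almost perfect one \cite{An2}.

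For general $\bd$ the minimum degree is not the only obstruction. Cooper, Frieze and Krivelevich \cite{CFK} gave sufficient conditions for Hamiltonicity that require a large average degree, and Frieze \cite[Problem 24]{Fr} asked for a simple criterion. For disjoint $A,B\subseteq V$ put
\[
\beta_k(A,B)=e(A,B)+k(|A|-|B|)-d(A),
\]
where $d(A)$ is the total degree of $A$. A $k$-factor can exist only if $\beta_k(A,B)\le0$ for all $A,B$. Johansson \cite{Jo} showed that a robust form of this condition, strong balance, gives a Hamilton cycle if $k=2$ and $\delta\ge4$, and a $k$-factor if $\delta\ge k+2$. He assumed a light tail, and that every constant is exceeded by a positive proportion of the degrees. He conjectured that the last assumption can be dropped, that $\delta\ge k+1$ suffices, and that a packing of Hamilton cycles exists. He also asked which sequences are strongly balanced. We prove the conjecture and answer the question.

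\subsection{Main result}

Let $D(t)$ be the sum of the $t$ largest degrees in $\bd_n$.

\begin{definition}\label{def:seq}
\begin{enumerate}[(a)]
\item $\bd$ is \emph{$\alpha$-tailed} if there is a constant $C$ with $D(t)\le Cn(t/n)^\alpha$ for all $t,n$.
\item $\bd$ is \emph{strongly $k$-balanced} if for every $\tau>0$ there is $\theta>0$ such that whp all disjoint $A,B$ with $|A|\ge\tau n$ have $\beta_k(A,B)\le-\theta n$ in $G_{n,\bd}$.
\end{enumerate}
\end{definition}

An $\alpha$-tailed sequence has $m=O(n)$. The light-tailed sequences of \cite{Jo} are those with $\alpha>1/2$ and maximum degree at most $n^{1/6}$. The introduction of \cite{Jo} defines strong balance by $\beta_k(A,B)\le-\theta|A|$ for all $A,B$, while its proofs need a margin only for large $A$. Both versions imply (b).

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\delta\ge k+1$ and $\alpha>1/(\delta-k+1)$. If $\bd$ has minimum degree at least $\delta$, is $\alpha$-tailed and is strongly $k$-balanced, then whp $G_{n,\bd}$ has property $\cA_k$.
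\end{theorem}

This contains Conjecture 1 of \cite{Jo}, which is stated with $\lfloor(k-1)/2\rfloor$ cycles. For $\delta\ge k+2$ it also covers degrees of infinite variance.

Write $\bd\to X$ if the degree of a uniformly random vertex converges in distribution to $X$ and its mean converges to $\mu=\E X\in(0,\infty)$. Every sequence with the degree and tail conditions of Theorem~\ref{thm:main} has a convergent subsequence. For $x\in[0,1]$ define
\[
u(x)=\E\big(k-\Bin(X,x)\big)_+,\qquad \psi(x)=-u'(x)/\mu,\qquad
\Phi(x)=u(x)+u(\psi(x))+\mu x\psi(x)-k .
\]

\begin{theorem}\label{thm:balance}
Let $k\ge2$, and suppose $\bd\to X$ has minimum degree at least $\delta\ge k+1$.
\begin{enumerate}[(i)]
\item Suppose $\bd$ is $\alpha$-tailed with $\alpha>1/(\delta-k+1)$. Then $\bd$ is strongly $k$-balanced if and only if $\Phi(x)<0$ for all $0<x<1$.
\item If $\Phi(x)>0$ for some $x$, then whp every subgraph of $G_{n,\bd}$ of maximum degree at most $k$ has at most $kn/2-\Omega(n)$ edges.
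\item Suppose $\Pr(X=\delta)>0$ and $\Pr(X\ge t)\ge t^{-q}$ for infinitely many integers $t$, where $q<1+1/(\delta-k)$. Then $\Phi(x)>0$ for some $x$.
\end{enumerate}
\end{theorem}

Part (ii) is a direct consequence of a theorem of Salez \cite{Sa}, in which $\Phi$ originates. So, under the tail condition, $\cA_k$ holds whp if $\Phi$ is negative on $(0,1)$, and fails whp if $\Phi$ is somewhere positive. For a power law starting at $\delta$, the tail condition asks for an exponent above $2+1/(\delta-k)$. Part (iii) shows that smaller exponents exclude even a $k$-factor.

\subsection{Proof outline}

We use a form of sprinkling that needs no vertices of large degree. Delete random pairs of edges, one pair after another. A monotone function with few values can drop at only a few of the steps. But if many switchings increase the function, then it is likely to drop at the next step, because switching the pair about to be deleted preserves the distribution. Together with P\'osa rotations \cite{Po}, this settles $\delta\ge k+2$.

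When $\delta=k+1$, the last cycle must be found in a graph of minimum degree 3, where rotations need not branch; see \cite{FP,Jo}. We first build 2-factors whose cycles are all very long, and then merge the cycles by sprinkling. Such a division into phases is familiar from random digraphs \cite{CF}. We start from $k$ almost perfect matchings, sampled from a Gibbs distribution so that their pairings remain random. In each future 2-factor, one of the two matchings is kept hidden. The missing edges are supplied along alternating paths, at the price of revealing a sparse random part of the hidden matching. Every cycle retains hidden edges, whose randomness bounds the number of cycles and lets us absorb the short ones.

From \cite{Jo} we take the use of local sparsity to expand along alternating walks. Peeling off matchings, using fake edges, and starting from many vertices at once to limit the number of changed edges all appear in \cite{An2}. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}, and the longer proofs follow it.

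\section{Sparsity, cycles and private neighbours}

Until Section~\ref{sec:balance} we assume the hypotheses of Theorem~\ref{thm:main}, with $\alpha<1$. Put
\[
j=\delta-k+1,\qquad s=\lfloor k/2\rfloor .
\]
The letters $c,C$ denote positive constants that may change from line to line.

Following \cite{Bo}, give each vertex $v$ a set of $d(v)$ \emph{points}. A \emph{partial configuration} is a set of disjoint pairs of points, viewed as the edges of a multigraph on $V$. It is a \emph{configuration} if it covers all points. We represent $G_{n,\bd}$ by a uniformly random simple configuration $G$. The \emph{switching} at $(x,y)$ replaces distinct edges $\{x,x'\},\{y,y'\}$ by $\{x,y\},\{x',y'\}$.

The $t$-th largest degree is at most $C(n/t)^{1-\alpha}$, so $\sum_vd(v)^p=O(n)$ for $p<1/(1-\alpha)$. Iterating the tail condition shows that, for fixed $\rho$ and in any partial configuration,
\begin{equation}\label{eq:ball}
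\text{the vertices within distance $\rho$ of a set of $xn$ vertices have total degree at most $Cx^cn$.}
\end{equation}

The \emph{double cover} of a graph has vertices $v^+,v^-$ for each vertex $v$, and edges $u^+v^-,v^+u^-$ for each edge $uv$. A graph is \emph{$(\e,\gamma)$-sparse} if $e(K)\le(1+\e)v(K)$ for every subgraph $K$ of it, or of its double cover, with $v(K)\le\gamma n$ vertices. A \emph{private neighbour} of $v\in A$ is a vertex outside $A$ whose only neighbour in $A$ is $v$.

\begin{lemma}\label{lem:typical}
\begin{enumerate}[(a)]
\item For fixed $\ell$, whp $o(n)$ vertices of $G$ lie on cycles of length at most $\ell$.
\item Let $j=2$. For every $\e>0$ there is $\gamma>0$ such that whp $G$ is $(\e,\gamma)$-sparse.
\item Let $j=2$. There is $C_0\ge1$ such that for all $\e_0,g>0$ there are $A_0=A_0(\e_0)$ and $\Delta_1=\Delta_1(\e_0,g)$ for which the following holds with probability at least $1-\e_0$. For every $\ell\le\ln^3n$, $G$ has at most $A_0C_0^\ell$ cycles and $A_0C_0^\ell n$ paths of length $\ell$. All vertices on cycles of length at most $g$ have degree at most $\Delta_1$.
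\item Let $j\ge3$. There are $\e,\gamma>0$ such that whp every nonempty $A$ with $|A|\le\gamma n$ has a vertex with more than $k$ private neighbours, or more than $\e|A|$ vertices with exactly $k$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:typical}.

\section{Sprinkling}

Fix a radius $\rho\ge1$. We \emph{thin} $G$ using independent uniformly random points $x_1,y_1,\dots,x_r,y_r$. At step $t$ the edges $e_t\ni x_t$ and $e_t'\ni y_t$ of $G$ are \emph{marked}. The step is \emph{accepted} if $e_t\ne e_t'$ and, in $G-\{e_t,e_t'\}$, the balls of radius $\rho$ around the four ends are disjoint, induce trees, and contain no end of an edge marked earlier. Let $G_t$ be $G$ without the edges marked at accepted steps up to $t$.

Call the ends of the deleted edges \emph{dead ends}. Each dead end has lost exactly one edge. In $G_t$ its $\rho$-ball is a tree and contains no other dead end. Suppose $n_\rho$ vertices of $G$ lie on cycles of length at most $2\rho+1$. By \eqref{eq:ball}, given $G$ and the earlier steps, a step is rejected with probability at most
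\begin{equation}\label{eq:reject}
\chi(G)=C\big((r+n_\rho)/n\big)^c .
\end{equation}

A \emph{rank} is a function $\rk$ from partial configurations to $\{-1,0,\dots,N\}$ that never decreases when edges are added. A \emph{target} for $H$ is a pair $(x,y)$ such that switching $H$ at $(x,y)$ increases its rank.

\begin{lemma}\label{lem:sprinkle}
Let $\cG$ be a set of simple configurations. Suppose that for every $G\in\cG$ we have $\chi(G)\le\kappa/2$, and that every possible $G_t$ with $t<r$ and $0\le\rk(G_t)<N$ has at least $\kappa(2m)^2$ targets. Then
\[
\Pr\big(G\in\cG,\ \rk(G_r)\ge0,\ \rk(G)<N\big)\le\frac{2(N+1)}{\kappa r}.
\]
\end{lemma}

\begin{proof}
Consider an outcome of $G$ and the first $t$ steps in which step $t$ is accepted. Switch $G$ at $(x_t,y_t)$, and replace $y_t$ by the old partner of $x_t$. The new configuration is simple, and step $t$ is still accepted. The earlier steps keep their status, as their balls avoid the four ends. So this map is a measure-preserving involution. It switches $G_{t-1}$ and leaves $G_t$ unchanged. If $(x_t,y_t)$ is a target for $G_{t-1}$, then the image has $\rk(G_{t-1})>\rk(G_t)$. Hence
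\[
\Pr\big(\rk(G_{t-1})>\rk(G_t)\big)\ge\frac\kappa2\Pr\big(G\in\cG,\ 0\le\rk(G_{t-1})<N\big).
\]
The last event contains the event in the lemma. The left sides sum over $t\le r$ to at most $N+1$.
\end{proof}

\begin{lemma}\label{lem:thin}
There are $\rho,p_0,\gamma>0$ such that whp $G$ has the following properties, for every outcome of the thinning with radius $\rho$ and every $t\le p_0n$.
\begin{enumerate}[(i)]
\item If $j\ge3$, every nonempty set of at most $\gamma n$ vertices contains a vertex with at least $k$ private neighbours in $G_t$.
\item $G_t$ contains $k$ edge-disjoint matchings, each missing $o(n)$ vertices.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:thin} is proved in Section~\ref{sec:thin}. It is the only place where the proof of Theorem~\ref{thm:main} uses balance.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Minimum degree at least $k+2$}

Let $\phi(H)$ be the least number of \emph{fake} edges, possibly parallel to existing ones, whose addition gives $H$ property $\cA_k$. Pairing up the matchings of Lemma~\ref{lem:thin}(ii) gives $s$ systems of paths and cycles, each with $o(n)$ components by Lemma~\ref{lem:typical}(a). So whp $\phi(G_t)=o(n)$ for $t\le p_0n$.

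Suppose $H=G_t$ satisfies Lemma~\ref{lem:thin}(i) and $\phi(H)>0$. Take an optimal packing and remove a fake edge $av$ from it. Call an edge of $H$ \emph{spare} if it is not in use, so that at most $k-1$ edges at $v$ are not spare. Let $vu$ be spare; optimality gives $u\ne a$.

If $av$ belonged to a cycle, we now have a Hamilton path from $a$ to $v$. We may rotate it by adding $vu$ and removing the edge $uw$ that follows $u$. If $av$ belonged to the matching, then optimality shows that $u$ is covered by an edge $uw$, which we may replace by $vu$. In both cases $uw$ is not fake, again by optimality, and $w$ takes the place of $v$.

Let $A$ consist of $v$ and all vertices that can take its place through such exchanges. The vertex $u$ above has two neighbours in $A$, so no vertex of $A$ has $k$ private neighbours. Hence $|A|>\gamma n$. Now keep any $v'\in A$ fixed and move $a$ in the same way. We obtain at least $\gamma^2n^2$ pairs $(v',a')$ such that a real edge $v'a'$ would save a fake one. Both $v'$ and $a'$ have spare edges, which are distinct by optimality, and switching them creates $v'a'$. So at least $\gamma^2n^2$ switchings decrease $\phi$.

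Apply Lemma~\ref{lem:sprinkle} with $N=\lceil\nu n\rceil$, $\rk=\max\{-1,N-\phi\}$, $\kappa=(\gamma n/2m)^2$ and $r=\lceil pn\rceil$. Here $p<p_0$ is a constant so small that whp $\chi(G)\le\kappa/2$. We get $\Pr(\phi(G)>0)\le2\nu/(\kappa p)+o(1)$, and $\nu>0$ is arbitrary.

\subsection{Minimum degree $k+1$}

Let $L=\lceil n/\ln^{10}n\rceil$ and $r=\lceil\ln^{31}n\rceil$. A \emph{long packing} consists of $s$ 2-factors whose cycles all have length at least $L$ and, if $k$ is odd, a matching of size $\lfloor n/2\rfloor$, all edge-disjoint.

\begin{proposition}\label{prop:long}
Let $j=2$, and let $R$ be the set of edges marked in $r$ steps. Whp $G-R$ contains a long packing.
\end{proposition}

Let $N=\lceil sn/L\rceil$. Put $\rk(H)=-1$ if $H$ has no long packing. Otherwise let $\rk(H)$ be $N+s$ minus the least number of cycles in a long packing, so that rank $N$ means $\cA_k$. If $0\le\rk(H)<N$, some 2-factor in an optimal packing has two cycles. Switching any edge of one with any edge of the other merges them. So we may take $\kappa=(L/m)^2$. Whp $\chi(G)\le n^{-c}$ by Lemma~\ref{lem:typical}(c), and $\rk(G_r)\ge0$ by Proposition~\ref{prop:long}. Since $N/(\kappa r)=O(1/\ln n)$, Lemma~\ref{lem:sprinkle} completes the proof. \qed

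\section{Proof of Lemma~\ref{lem:thin}}\label{sec:thin}

(i) Take $\e,\gamma$ from Lemma~\ref{lem:typical}(d) and $\rho\ge\max\{20,5/\e\}$, and suppose $A$ is a counterexample. The edges of $G_t$ at $A$ that do not lead to private neighbours form a graph of minimum degree at least 2, because $j-1\ge2$. The $\rho$-ball of a dead end is a tree. So each dead end in $A$ starts a path of length $\lfloor\rho/2\rfloor$ in this graph, which contains at least $\rho/5$ vertices of $A$. These paths are disjoint, so $A$ has at most $\e|A|$ dead ends. In $G$, the dead ends in $A$ have at most $k$ private neighbours and the other vertices at most $k-1$. This contradicts Lemma~\ref{lem:typical}(d).

(ii) We first show that $\beta_k(A,B)\le0$ in $G_t$ for all disjoint $A,B$. For $j=2$ take $\rho=20$, and $\gamma$ such that $G$ is $(1/10,\gamma)$-sparse. If $|A|\ge\gamma n/2$, strong balance gives $\beta_k(A,B)\le-\theta n+4t\le0$ for small $p_0$. So let $|A|<\gamma n/2$. We may assume $|B|<|A|$.

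If $j\ge3$, choose $v\in A$ with $k$ private neighbours. Remove $v$ from $A$, and remove one of these neighbours from $B$ if any lies there. This does not decrease $\beta_k$. Repeating it empties $A$, so $\beta_k(A,B)\le0$.

If $j=2$, we may discard the vertices of $A$ with at least $k$ neighbours outside $B$. Then each vertex of $A$ has at least two neighbours in $B$, or at least one if it is a dead end. Consider a component of the bipartite graph between $A$ and $B$. Say it has $a$ vertices in $A$, of which $z$ are dead ends, $b\ge1$ vertices in $B$, and $e$ edges. Then
\[
2a-z\le e\le1.1(a+b),\qquad z\le1+0.1(a+b),
\]
the latter because dead ends are more than 20 apart. So $a\le2.75b$. The component contributes at most $e-a+z-2b\le0.2(a+b)+1-b<1$ to $\beta_k(A,B)$, and hence at most 0.

By max-flow min-cut, the double cover of $G_t$ has a $k$-factor if $k|A|\le k|B|+e(A^+,(V\setminus B)^-)$ for all $A,B\subseteq V$. Removing $A\cap B$ from both sets does not increase the slack in this inequality, and we have proved it for disjoint sets. So $G_t$ has edge weights in $\{0,\frac12,1\}$ summing to $k$ at each vertex. The edges of weight $\frac12$ form an even subgraph, with $o(n)$ nontrivial components by Lemma~\ref{lem:typical}(a). Rounding alternately along Euler tours gives a subgraph $F$ of maximum degree at most $k$ with $kn/2-o(n)$ edges. After deleting $o(n)$ more edges, $F$ has girth greater than some $g=g(n)\to\infty$.

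Give each edge of $F$ weight $(1-1/g)/k$. The weight at each vertex is at most 1. Every nonempty set $U$ spans weight at most $(|U|-1)/2$: if $|U|\le g$ it induces a forest, and otherwise this follows by summing degrees. By Edmonds' theorem \cite{Ed}, the weighting is a convex combination of matchings. So $F$ has a matching missing $o(n)$ vertices. Delete it, together with one edge at each vertex that still has degree $k$, and continue with $k-1$. The case $k=1$ is trivial. \qed

\section{Proof of Proposition~\ref{prop:long}}

Throughout this section $j=2$, so $\alpha>1/2$.

\subsection{Linked labellings}

A \emph{labelling} of a partial configuration partitions its edges into sets $M_0,\dots,M_k$, where $M_1,\dots,M_k$ are matchings on $V$. It is \emph{$\eta$-full} if each of these matchings misses at most $\eta n$ vertices. For $1\le i\le s$, \emph{layer} $i$ is given by
\[
F_i=M_{2i-1}\cup M_{2i},\qquad S_i=M_0,\qquad T_i=M_{2i-1},\qquad f_i=2 .
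\]
For odd $k$ there is also a layer 0, with $F_0=M_k$, $S_0=M_0\cup M_2$, $T_0=\emptyset$ and $f_0=1$. We shall turn $F_i$ into an $f_i$-factor, using $S_i$ as spare edges.

An \emph{$i$-link} is a walk whose edges lie alternately in $S_i$ and $F_i$, the first and last in $S_i$. A labelling is \emph{$(\gamma,\theta)$-linked} if, for every layer $i$ and all $X,Y,Z\subseteq V$ with $|X|,|Y|\ge\gamma n$ and $|Z|\le\theta n$, some $i$-link of length at most $5/\theta$ joins $X$ to $Y$ and avoids $Z$.

\begin{lemma}\label{lem:linked}
For all $\gamma,\e_0>0$ there is $\theta>0$ such that, for every $\eta>0$, with probability at least $1-\e_0-o(1)$ some subgraph of $G$ has an $\eta$-full $(\gamma,\theta)$-linked labelling.
\end{lemma}

\begin{proof}
Choose constants $\gamma',q,\kappa,p,\nu,\theta$ in this order, each small in terms of $\gamma$, $\e_0$ and its predecessors. Thin $G$ for $\lceil pn\rceil$ steps. Label the result with the matchings of Lemma~\ref{lem:thin}, putting all other edges in $M_0$. Make each edge of $M_0$ a \emph{port} independently with probability $q$.

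A \emph{step} of layer $i$ from $v$ to $w$ consists of an edge $vu\in S_i$ that is not a port and an edge $uw\in F_i$. It \emph{avoids} $Z$ if $u,w\notin Z$. For $x\notin Z$, let $U_i(x,Z)$ be the set reachable from $x$ by such steps. Let $\cC$ be the family of the sets $U_i(x,Z)$ with $|Z|\le2\theta n$ that have at least $\gamma'n$ elements. The number of triples $(i,x,Z)$ is at most some $\Lambda=e^{O(\theta\ln(1/\theta))n}$. We claim that whp:
\begin{enumerate}[(B1)]
\item for all $i$ and $|Z|\le2\theta n$, fewer than $\gamma n/2$ vertices $x\notin Z$ have $U_i(x,Z)\notin\cC$;
\item every set in $\cC$ meets at least $q\gamma'n/8$ ports.
\end{enumerate}

If (B1) fails, a union of the offending sets gives a set $A$ with $\gamma'n\le|A|\le2\gamma'n$ that is closed under steps avoiding $Z$. Call a vertex exceptional if it is in or adjacent to $Z$, is a dead end, meets a port, or is missed by one of the matchings. By \eqref{eq:ball}, at most $\xi n$ vertices are exceptional or adjacent to an exceptional vertex, where $\xi\to0$ as $q\to0$.

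Let $B$ be the set of non-exceptional vertices joined to $A$ by an edge of $S_i$. Then $d(B)\ge|A|-\xi n$, so $|B|\ge c(\gamma')n$. Let $A'\subseteq A$ be the set of $F_i$-neighbours of $B$, so that $|B|\le|A'|\le f_i|B|$. All but $\xi n$ vertices of $A'$ send at least $3-f_i$ edges of $S_i$ to $B$. So in the double cover, $A'^+\cup B^-$ spans at least
\[
f_i|B|+(3-f_i)|A'|-2\xi n=|A'|+2|B|-2\xi n
\]
edges. This contradicts $(1/10,4\gamma')$-sparsity.

For (B2), explore $U_i(x,Z)$, testing each edge of $M_0$ at each reached vertex for being a port. Every vertex other than a dead end meets $M_0$. So if $\gamma'n$ vertices are reached, at least $\gamma'n/4$ independent tests are made. The first $\gamma'n/4$ tests find enough ports except with probability $e^{-cq\gamma'n}$, which is $o(1/\Lambda)$.

Call any $\eta$-full labelling with ports in $M_0$ that satisfies (B1) and (B2) a \emph{base}. A \emph{state of rank $t$} arises from a base by $t$ switchings of disjoint pairs of ports, in such a way that at most $(1-\kappa)^t\Lambda^2$ pairs in $\cC^2$ are not joined by a new edge. Here $\cC$ is the family of the base. Let $N=\lceil\nu n\rceil$. Let $\rk(H)$ be the largest $t\le N$ for which $H$ contains a state of rank $t$, or $-1$ if there is none.

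In a state of rank less than $N$, each set in $\cC$ meets at least $q\gamma'n/16$ unused ports. So each pair in $\cC^2$ is joined by at least $2\kappa(2m)^2$ switchings of unused ports. By averaging, at least $\kappa(2m)^2$ such switchings join at least a $\kappa$-fraction of the unjoined pairs, and these are targets. By Lemma~\ref{lem:sprinkle}, $G$ contains a state of rank $N$ except with probability $2\nu/(\kappa p)+o(1)$. As $(1-\kappa)^N\Lambda^2<1$, its new edges join all pairs in $\cC^2$. Put the new edges in $M_0$.

Given $i,X,Y,Z$, let $X_a$ be the set reached from $X\setminus Z$ in at most $a$ steps avoiding $Z$. Some $a<1/\theta$ has $|X_{a+1}\setminus X_a|\le\theta n$. Then $X_a$ is closed under steps avoiding $Z\cup(X_{a+1}\setminus X_a)$, so by (B1) it contains a member of $\cC$. The same holds for $Y$. A new edge between these two members completes the required link.
\end{proof}

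\subsection{Constants and a random labelling}

Fix $\e_0>0$. Take $C_0,A_0$ from Lemma~\ref{lem:typical}(c) and put $\zeta=(4C_0)^{-2}$. Choose constants in the following order.
\begin{itemize}
\item $M$ is large in terms of $\zeta$ and $k$, $\rho=10^5sM$, and $\gamma$ is such that whp $G$ is $(1/\rho,\rho\gamma)$-sparse.
\item $g\ge2\rho$ is large, $\theta\le\gamma$ is such that Lemma~\ref{lem:linked} gives $(\gamma,2\theta)$-linked labellings, and $h=\rho+\lceil5/\theta\rceil$.
\item Call a vertex \emph{tame} if all vertices within distance $h$ have degree at most $\Delta_0$. Using \eqref{eq:ball}, take $\Delta_0$ so that all but $\theta n/4$ vertices are tame. Put $b=2\Delta_0^{h+1}$.
\item $\nu,\eta_1,\eta$ are successively small, and $\lambda$ satisfies $\lambda^{\eta n}\ge(k+2)^m$.
\end{itemize}

Let $H=G-R$. Call $(G,R)$ \emph{typical} if $G$ is simple and $(1/\rho,\rho\gamma)$-sparse, satisfies the conclusions of Lemmas~\ref{lem:typical}(c) and~\ref{lem:linked}, has its cycles of length at most $g$ more than $4M$ apart, and has all $r$ steps accepted with radius $\rho$. The last two conditions hold whp, by Lemma~\ref{lem:typical}(b) with small $\e$ and by \eqref{eq:reject}. So $(G,R)$ is typical with probability at least $1-2\e_0-o(1)$, and it suffices to prove
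\begin{equation}\label{eq:goal}
\Pr\big((G,R)\text{ is typical and $H$ has no long packing}\big)=o(1).
\end{equation}
Since $\sum d(v)^2=O(n)$, a uniform configuration is simple with probability bounded away from 0 \cite{Ja}. So in proving \eqref{eq:goal} we let $G$ be a uniform configuration. Given $R$, $H$ is then a uniform pairing of the remaining points.

A labelling of $H$ is \emph{admissible} if, for $1\le i\le s$, every non-loop edge outside $T_1\cup\dots\cup T_s$ has an end covered by $T_i$. Any labelling can be \emph{completed} to an admissible one by repeatedly moving a violating edge into the relevant $T_i$. Suppose all violating edges meet a given vertex set $W$. Then the moved edges are among the at most $s|W|$ edges of the final $\bigcup T_i$ that meet $W$. So on such labellings, completion is at most $(k+2)^{s|W|}$-to-one.

Let $\cost(\sigma)$ be the minimum, over $\eta$-full $(\gamma,2\theta)$-linked labellings $\sigma^*$ of partial configurations, of the number of edges of $\sigma^*$ that do not occur in $\sigma$ with the same label. Given $(R,H)$, choose an admissible labelling $\sigma$ of $H$ with probability $\lambda^{-\cost(\sigma)}/\mathcal Z(H)$, where $\mathcal Z(H)$ is the normalising sum.

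For typical $(G,R)$, select one edge from each cycle of $H$ of length at most $g$, and call these edges \emph{guards}. There are $O(1)$ guards.

\begin{lemma}\label{lem:gibbs}
\begin{enumerate}[(i)]
\item Switching two edges of $T_i$, keeping their label, changes the probability of $(R,H,\sigma)$ by at most a constant factor $K_0$.
\item Given a typical $(G,R)$, with probability bounded away from $0$ the labelling $\sigma$ is $(k+5)\eta$-full and $(\gamma,\theta)$-linked and has all guards in $T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H'$ arise from $H$ by a switching. Transfer an admissible labelling of $H$ to $H'$ by putting the two new edges in $M_0$ and completing, with $W$ the set of their ends. This map is $O(1)$-to-one and changes the cost by $O(1)$. So $\mathcal Z(H)=O(\mathcal Z(H'))$, and symmetrically. A switching within $T_i$ preserves admissibility and changes the cost by at most 2.

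(ii) Restrict the labelling of Lemma~\ref{lem:linked} to $H$, put the other edges of $H$ in $M_0$, and complete. The result has cost at most $2r+s\eta n/2$. There are at most $(k+1)^m$ labellings, so by the choice of $\lambda$, whp $\cost(\sigma)\le(s+2)\eta n$. Then $\sigma$ is $(k+5)\eta$-full. It is $(\gamma,\theta)$-linked because we can add the ends of the missing edges to $Z$.

Given any admissible labelling, move the edges of $T_1$ that meet guards to $M_0$, move the guards to $T_1$, and complete. The ends of guards have degree at most $\Delta_1$. So this map is also $O(1)$-to-one and changes the cost by $O(1)$. Hence all guards lie in $T_1$ with probability bounded away from 0.
\end{proof}

\subsection{The procedure}

We process the layers in increasing order, and each produces a finished edge set. At the start of layer $i$, obtain $J_i$ from $H$ by deleting the earlier finished sets and all $F_{i'}$ with $i'>i$, except that $M_2$ is kept in $J_0$. This deletes at most $k-2$ edges at any vertex.

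We maintain $F\subseteq J_i$ of maximum degree at most $f_i$, starting from $F_i\cap J_i$. A vertex $v$ carries $f_i-d_F(v)$ \emph{defects}. To \emph{flip} an edge is to change its membership of $F$.

The edges of $T_1,\dots,T_s$ are initially \emph{hidden}: the procedure knows which points each $T_i$ covers, but not how they are paired. During layer $i$ it may \emph{release} the $T_i$-edge at a vertex, and so learn its other end. Hidden edges are never flipped, and no choice depends on their pairing. The ends of the hidden edges of $T_i$ are \emph{terminals}.

Let $H_i$ be $J_i$ without its hidden edges, and let $P=F\cap H_i$. Put $f(v)=f_i-1$ for terminals and $f(v)=f_i$ otherwise. Then
\begin{equation}\label{eq:deg}
d_{H_i}(v)\ge f(v)+3-f_i,\quad\text{or one less if $v$ is a dead end.}
\end{equation}
Let $\Gamma$ be the subgraph of the double cover of $H_i$ induced by
\[
\{v^+:\ v\text{ is not a dead end},\ d_{H_i}(v)=f(v)+1\}\ \cup\ \{u^-:\ f(u)=1\}.
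\]
It records where alternating paths cannot branch. It does not depend on $P$, and it has no edges in layer 0. Releasing an edge only deletes vertices from $\Gamma$.

A \emph{move} of a defect at $v$ adds an edge $vu\in H_i\setminus P$ to $P$. If $u$ carried a defect, two defects vanish and the move is an \emph{augmentation}. Otherwise we remove another edge $uw$ from $P$, and the defect is now at $w$. An \emph{augmenting path} is a $P$-alternating path in $H_i$ that joins two defects and whose end edges are not in $P$.

To \emph{inspect} $z$, release the $T_i$-edge at every vertex joined to $z$ by a path of $J_i$ of length at most $h$ whose vertices all have degree at most $\Delta_0$. This can be done by breadth-first search. Say a vertex is released when its $T_i$-edge is. An inspection releases at most $b$ vertices, and each vertex is released by at most $b$ choices of $z$. A \emph{centre} is a fresh, uniformly random vertex.

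\medskip\noindent\textbf{Step 1} (for $i\ge1$). Delete from $\Gamma$ a set of edges at mutual distance at least $8M$ so as to leave a forest, and root its trees. For each $a\ge0$, call the components induced by the depths in $[2Ma,2M(a+1))$ \emph{blocks}. In each block there are $M$ possible depths for the vertices $u^-$. Independently for each block, choose one of these uniformly. Release every $u$ for which $u^-$ lies in the block at that depth.

\medskip\noindent\textbf{Step 2}. This step may use at most $\nu n$ centres. Initially all defects are \emph{unsettled}. The constant $C_1$ is given by Lemma~\ref{lem:augment}.
\begin{enumerate}[(a)]
\item While there are $D>0$ unsettled defects, consider all sequences of at most $C_1\ln(n/D)$ moves of one of them. If one ends in an augmentation, perform it. Otherwise inspect a centre $z$. Suppose one of the sequences ends at $z$, and the $\rho$-ball of $z$ in $J_i$ contains no vertex of degree above $\Delta_0$, no dead end and no settled defect. Then perform that sequence and declare the defect \emph{settled}.
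\item While there are $D\ge2$ defects, inspect a centre. If there is then an augmenting path of length at most $C_1\ln(n/D)+h$, flip its edges.
\end{enumerate}

\noindent\textbf{Step 3} (for $i\ge1$). Inspect $\lfloor\nu n\rfloor$ further centres. Then look at the rest of $T_i$, and modify the 2-factor $F$ as in Section~\ref{sec:long} so that all its cycles have length at least $L$. Edges that were not released stay in $F$.

\medskip
The procedure fails, and stops, if an instruction cannot be carried out. Otherwise it produces a long packing. A run is \emph{regular} as long as $(G,R)$ is typical, $\sigma$ is as in Lemma~\ref{lem:gibbs}(ii), and no guard has been released. In a regular run no $H_i$ contains a guard, so $H_i$ has girth greater than $g$.

A layer that starts with $xn$ defects flips $O(x\ln(1/x))n+o(n)$ edges, and only layer 0 can add defects to a later layer. So for small $\eta$, in a regular run both the number of defects and the total number of flipped edges stay below $\eta_1n$.

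\subsection{Branching and augmenting}

\begin{lemma}\label{lem:cut}
In a regular run Step 1 can be carried out, and afterwards $\Gamma$ has no path of length $17M$.
\end{lemma}

\begin{proof}
Direct each edge of $\Gamma$ away from its end $u^-$ if it lies over $P$, and away from its end $v^+$ otherwise. Each out-degree is at most one plus the number of defects at the vertex, and it is at most one at $u^-$. So every $K\subseteq\Gamma$ has $e(K)-v(K)\le\eta_1n$.

Let $K\subseteq\Gamma$ have minimum degree at least 2. We claim that $K$ has a path of length $17M$ whose inner vertices have degree 2. If not, no component is a cycle, by the girth. Suppressing the vertices of degree 2 then gives $e(K)\le51M(e(K)-v(K))$. So $v(K)\le\gamma n$, and sparsity is violated.

We find the edges to delete by induction on subgraphs. Remove a vertex of degree at most 1 if there is one. Otherwise remove the inner vertices of such a path, and select a middle edge of it.

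Any path of length $17M$ in $\Gamma$ has a subpath of length $8M$ in the forest, and so a subpath of length $4M$ along which depth is monotone. This passes through all depths of some block, so it loses a vertex in Step 1.
\end{proof}

\begin{lemma}\label{lem:augment}
There is $C_1=C_1(M)$ such that the following hold after Step 1 of a regular run, and throughout layer $0$.
\begin{enumerate}[(i)]
\item Given $D\ge1$ defects, consider the sequences of at most $C_1\ln(n/D)$ moves of one of them. Either one ends in an augmentation, or they end at $\gamma n$ or more different vertices.
\item Suppose there are $D\ge2$ defects in all, at distinct vertices. Call these vertices and the dead ends \emph{obstacles}, and suppose distinct obstacles are more than $\rho$ apart in $H_i$. Then for at least $\theta n/4$ vertices $z$, after inspecting $z$ there is an augmenting path of length at most $C_1\ln(n/D)+h$.
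\end{enumerate}
\end{lemma}

\begin{proof}
We use twice that a connected graph on $v$ vertices has at most $1+2v/\rho$ vertices at mutual distance more than $\rho$.

(i) Assume there is no such augmentation. We grow a subgraph $K$ of the double cover in rounds, starting with $v^+$ for each vertex $v$ carrying one of the given defects. With each $v^+\in K$ we store one sequence of moves that brings a defect to $v$.

A round \emph{processes} every $v^+$ that was present and unprocessed when the round began. Take $P$ as it is after the stored moves, and choose three edges $vu\notin P$, or all of them if there are fewer. For each, add $v^+u^-$ to $K$, together with $u^-w^+$ for all $f(u)$ edges $uw\in P$. So $v(K)$ is at most ten times the number of processed vertices.

Suppose that after a round at most $\gamma n$ vertices have been processed. Consider a component of $K$ with $v$ vertices and $e$ edges, having $a$ unprocessed vertices $w^+$ and $z$ vertices $w^+$ over dead ends. Call these two kinds of vertices \emph{special}, along with all vertices of degree at least 3. By \eqref{eq:deg}, every other vertex has degree 2 and lies in $\Gamma$. By Lemma~\ref{lem:cut} and the girth, the component therefore splits into paths of length at most $20M$ between special vertices.

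There are at most $a+z$ leaves, and hence at most $a+z+2(e-v)$ vertices of degree at least 3. The number of paths is $e-v$ plus the number of special vertices, so it is at most $3(e-v)+2(a+z)$. Using $e-v\le v/\rho$ and $z\le1+2v/\rho$ we get
\[
v-1\le20M(7v/\rho+2a+2),\qquad\text{so}\qquad v\le120M(a+1).
\]
If $a=0$, then $v<\rho$ and the component is a nontrivial tree with at most one leaf, which is impossible. So $a\ge v/(240M)$ in every component. Hence the number of processed vertices grows by a factor $1+1/(240M)$ in each round until it exceeds $\gamma n$.

(ii) We grow two disjoint alternating forests inside a subgraph $K\subseteq H_i$. Each is rooted at $\lfloor D/2\rfloor$ defects, and initially $K$ consists of the roots. Before round $t\ge0$ each forest has $N_t=2^t\lfloor D/2\rfloor$ \emph{active} leaves, which are roots or are reached by an edge of $P$. We stop when $N_t\ge\gamma n$.

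In a round, take the active leaves $v$ in turn. Consider the alternating walks from $v$ of length at most $40M$ that start outside $P$. By the girth they are paths and form a tree.
\begin{itemize}
\item If one of them meets $K$ or an obstacle after leaving $v$, then $v$ is \emph{blocked}. Add a shortest such path to $K$, but not to the forest.
\item Otherwise every such walk can be continued, by \eqref{eq:deg}. By Lemma~\ref{lem:cut} the tree branches within every $20M$ steps. Add four of the paths of length $40M$ to the forest and to $K$.
\end{itemize}
After round $t$ we have $v(K)\le720MN_t$.

Let $x(K)$ be $e(K)-v(K)$ plus the number of obstacles in $K$. It starts at 0, and an unblocked leaf does not change it. A blocked leaf raises it by 1, unless its path is a single edge that already ended the path of an earlier blocked leaf. So at most $2x(K)$ leaves are blocked.

A component of $K$ with fewer than $\rho$ vertices is a tree with one obstacle, and contributes 0 to $x(K)$. A component with $v\ge\rho$ vertices contributes at most $4v/\rho$. So at most $8v(K)/\rho\le N_t/2$ leaves are blocked. Each forest thus gains at least $2N_t$ new leaves, and we make exactly $2N_t$ of them active.

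Let $X,Y$ be the final sets of active leaves. Choose a constant $t_1$ such that at most $\theta n/4$ vertices of $K$ were present before the last $t_1$ rounds. Let $Z$ consist of these vertices, the ends of all edges flipped so far in any layer, and the vertices on cycles of $H$ of length at most $h+40Mt_1$. Then $|Z|\le\theta n/2$.

An $i$-link from $X$ to $Y$ of length at most $h$ that avoids $Z$ is an $F$-alternating path in $J_i$. It meets the forest paths from its two ends to their roots only at those ends, since any other intersection would lie in $Z$ or create a short cycle meeting the link. If its first vertex $z$ is tame, inspecting $z$ releases all its hidden edges, and the three paths form an augmenting path.

More than $\theta n/2$ vertices start such a link, as otherwise adding them to $Z$ would contradict linkedness. At least $\theta n/4$ of them are tame.
\end{proof}

By \eqref{eq:ball}, at most $\gamma n/4$ vertices are within distance $\rho$ of a dead end or a settled defect. So in Step 2 of a regular run, each centre succeeds with conditional probability at least $\theta/4$. At most $2\eta_1n$ successes are needed. Hence the probability that a regular run fails in Step 1 or 2 is $o(1)$.

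\subsection{The released vertices}

\begin{lemma}\label{lem:release}
Given a typical $(G,R)$, with probability bounded away from $0$ the run stays regular and, throughout every layer $i\ge1$:
\begin{enumerate}[(R1)]
\item there are at least $n/2$ terminals;
\item every cycle of $H_i$ contains at least three terminals;
\item $H_i$ has at most $n\ln n$ paths with no terminal as an inner vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on a labelling as in Lemma~\ref{lem:gibbs}(ii). Modify Step 1 of layer 1 by forbidding the depths that would release a guard. Guards are more than $4M$ apart, so each block keeps at least $M-2$ choices. Only $O(1)$ blocks are affected, so probabilities increase by at most a constant factor. It suffices to show that the modified run has the stated properties with probability at least $1/2$.

Inspections release a guard with probability $O(\nu)$, and they release at most $2\nu bn$ vertices per layer. Step 1 releases at most $2n/(M-2)$ vertices in expectation. So by Markov's inequality, regularity and (R1) hold with probability at least $0.9$.

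Let $H^\circ$ be $H$ without the guards. Call a path \emph{loose} if, at some time in a layer $i\ge1$ of a regular run, it lies in $H_i$ and contains no terminal.

\begin{claim}\label{cl:loose}
There is $\ell_0=\ell_0(M)$ such that a given path $\Pi\subseteq H^\circ$ with $\ell$ vertices, $\ell_0\le\ell\le\ln^2n$, is loose with probability at most $\zeta^\ell$.
\end{claim}

The claim and Lemma~\ref{lem:typical}(c) show that whp no loose path has $\lfloor\ln^2n\rfloor$ vertices. They also show that the expected number of shorter paths counted in (R3) is $O(n)$. A cycle of length $\ell$ that violates (R2) contains a loose path with $\lceil\ell/2\rceil-1$ vertices. So (R2) fails with probability at most $o(1)+\sum_{\ell>g}A_0C_0^\ell\,\ell\,\zeta^{\ell/2-1}<0.1$, for large $g$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:loose}]
Every edge of a loose path has an end that was released in some layer. For an edge outside $\bigcup T_a$ this follows from admissibility, and any other edge of $H_i$ has itself been released. So at least $\ell/4$ vertices of $\Pi$ were released.

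In each layer $a$, a vertex $v$ can be released in three ways: by an inspection, because $v^-$ is chosen in Step 1, or because $w^-$ is chosen, where $vw\in T_a$. So some set $U\subseteq V(\Pi)$ with $|U|\ge\ell/(12s)$ is released in one layer and in one way. There are at most $3s2^\ell$ choices for these data. Fix one, and condition on the run up to the start of that layer.

If the way is inspection, at least $|U|/b$ of the at most $2\nu n$ centres must fall in a fixed set of at most $b|U|$ vertices. This has probability at most $(2eb^2\nu)^{|U|/b}$.

In the other two cases, assign to $v\in U$ the block of $v^-$, or of $w^-$. Unless the event is impossible, vertices assigned to the same block have the same depth there, and none of the edges $vw$ is a guard. Follow $vw$ if relevant, and then the block up to its top vertex. This gives a path $W_v\subseteq H^\circ$ of length at most $2M$ from $v$. Its length and last vertex depend only on the block. We show that at least $|U|/4$ blocks occur.

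An \emph{ear} is a path in $H^\circ$ of length at most $4M$ that has both ends on $\Pi$ and shares no edge or inner vertex with $\Pi$. Suppose $y$ vertices of $\Pi$ are ends of ears. Adding one ear at each of them to $\Pi$ gives a graph $K$ with $v(K)\le\ell+4My$ and $e(K)-v(K)\ge(y-4)/2$. Sparsity gives $y\le4\ell/\rho+8$. So for $\ell\ge\ell_0$, at least half of the vertices $v\in U$ are more than $4M$ steps along $\Pi$ from every end of an ear.

Take such a $v$, and let $v'\in U$ have the same block. A $v$--$v'$ path in $W_v\cup W_{v'}$ cannot leave $\Pi$, so $v'$ is within $4M$ steps of $v$ along $\Pi$. This part of $\Pi$, together with all these $W_{v'}$, is a tree, since $H^\circ$ has girth greater than $g$. In a tree, at most two vertices of a path have the same distance from a given vertex. So at most two vertices of $U$ have the block of $v$.

Thus at least $|U|/4$ blocks occur, and the probability is at most $(M-2)^{-|U|/4}$. For large $M$ and small $\nu$, the union bound gives the claim.
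\end{proof}

\subsection{Making all cycles long}\label{sec:long}

We now complete Step 3, where $F$ is a 2-factor. Call a set $Z\subseteq F\setminus T_i$ of at most $\ln^2n$ edges \emph{scattered} if, in $H_i$, its edges are more than $\rho$ from each other and from the dead ends. A \emph{repair} of $Z$ is a 2-factor $F'\subseteq J_i-Z$ that contains all hidden edges of $T_i$ and has $|F\triangle F'|\le\ln^4n$.

Fix $Z$ before the inspections of Step 3. Delete it from $F$ and $H_i$, regard its edges as flipped and its ends as dead ends, and simulate Step 2(b) with the centres of Step 3. The two ends of a deleted edge are far apart by the girth, and $\Gamma$ only shrinks. So Lemma~\ref{lem:augment}(ii) applies as long as the run is regular and $Z$ is scattered. At most $\ln^2n$ successes are needed, so the simulation fails under these conditions with probability $e^{-\Omega(n)}$. By a union bound over $Z$, whp either the run is not regular or, after the inspections,
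\begin{enumerate}
\item[(R4)] every scattered set has a repair.
\end{enumerate}

Now condition on everything so far except the pairing $\pi$ of the hidden edges of $T_i$. Every pairing of these points is possible and gives the same run up to this time. By Lemma~\ref{lem:gibbs}(i), a switching changes the conditional probability of $\pi$ by a factor of at most $K_0$. Properties (R1)--(R4) do not depend on $\pi$, and we assume them. Then $P$ consists of at least $n/4$ paths with terminals as ends. Call these paths \emph{strands}. For each strand $Q$ fix an end edge $e(Q)$, which is not in $T_i$.

Reveal $\pi$ by tracing the cycles of $F=P\cup\pi$ one at a time. When $t$ strands are unused, a switching shows that the current cycle closes with probability at most $K_0/(2t+1)$. So whp $F$ has at most $\ln^2n$ cycles, and we restrict to this event. Call a cycle \emph{short} if it has fewer than $L$ strands. Choose a uniformly random \emph{representative} strand in each short cycle.

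We shall \emph{exchange} two strands, meaning that they swap their places in $\pi$ and their status as representatives. This takes at most two switchings and preserves the number of strands in each cycle. So it changes the probability of an outcome by a factor of at most $K_0^2$.

Call distinct strands $Q,Q'$ \emph{related} if $e(Q),e(Q')$ are within distance $\rho$ in $H_i$, or if a path as in (R3) joins an end of $Q$ to an end of $Q'$. By \eqref{eq:ball} and (R3) there are $O(n^{2-c})$ related pairs. If two representatives are related, exchange them with two non-representatives. There are $\Omega(n^2)$ ways to do so, and each outcome arises in $O(n^{2-c}\ln^4n)$ ways. So whp no two representatives are related.

Likewise, only $O(n^{1-c})$ strands have $e(Q)$ within distance $\rho$ of a dead end, and whp none of them is a representative. So whp the edges $e(Q)$ of the representatives form a scattered set. Let $F'$ be its first repair in a fixed order. Note that $F\triangle F'$ depends on $\pi$ only through the set of representatives.

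Call a strand \emph{touched} if it meets an edge of $F\triangle F'$. There are at most $2\ln^4n$ touched strands, and they include the representatives. Call two strands \emph{close} if they lie on one cycle of $F$ with fewer than $L$ strands between them.

Suppose a touched non-representative is close to another touched strand, and exchange it with an untouched strand. This can be done in $\Omega(n)$ ways, and it changes neither the representatives nor the touched strands. Each outcome therefore arises in $O(L\ln^8n)=o(n)$ ways. So whp no touched non-representative is close to another touched strand. In particular, the only touched strand on a short cycle is its representative.

Delete from $F$ the edges of the touched strands. What remains consists of isolated vertices, cycles that are not short, and paths, which we call \emph{arcs}. An arc either has at least $L$ vertices or joins the two ends of a representative. By (R2), $F'\cap H_i$ has no cycle. So each new cycle of $F'$ consists of arcs joined by paths of $H_i$ without inner terminals.

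If all arcs of such a cycle were of the second kind, one of the joining paths would connect two ends of representatives. The representatives cannot be different, since they are unrelated. Nor can they be the same strand $Q$: the path avoids $e(Q)$, so with $Q$ it would contain a cycle violating (R2). Hence every cycle of $F'$ has length at least $L$. We take $F'$ as the finished set of layer $i$.

We have shown that with probability $o(1)$ the procedure fails while the run is regular and satisfies (R1)--(R3). If $H$ has no long packing, the procedure must fail. By Lemma~\ref{lem:release}, the probability just bounded is therefore at least a constant times the probability in \eqref{eq:goal}. This proves \eqref{eq:goal} and Proposition~\ref{prop:long}. \qed

\section{Proof of Lemma~\ref{lem:typical}}\label{sec:typical}

We use a standard switching bound; compare \cite{GO}. For large $n$, a partial configuration $K$ with at most $m/4$ edges has
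\begin{equation}\label{eq:sub}
\Pr(K\subseteq G)\le m^{-|K|}.
\end{equation}
Indeed, suppose $G$ contains $K$ and a further edge $\{x,y\}$ joining $u$ to $v$. Choose an edge $\{z,w\}\notin K$ with $z$ outside the closed neighbourhood of $u$ and $w$ outside that of $v$. There are at least $2m-m/2-2D(D(1)+1)\ge m$ choices. Replacing the two edges by $\{x,z\},\{y,w\}$ gives a simple configuration containing $K$, from which the original can be recovered. So $\Pr(\{x,y\}\in G\mid K\subseteq G)\le1/m$, and \eqref{eq:sub} follows by induction.

(a) For fixed $\Delta$, the expected number of cycles of length at most $\ell$ with all degrees at most $\Delta$ is $O(1)$. The other such cycles lie within distance $\ell$ of at most $2m/\Delta$ vertices. Apply \eqref{eq:ball} and let $\Delta\to\infty$.

(b) The calculation follows \cite{Jo}. Let $\e\le1$. A minimal subgraph of $G$ with $t$ vertices and more than $(1+\e)t$ edges has minimum degree at least 2 and $t+a$ edges, where $a=\lfloor\e t\rfloor+1$. Choose its vertices with two points each, then $2a$ more points, and then a pairing. The expected number of such subgraphs is at most
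\[
\frac{(\sum_vd(v)^2)^t}{t!}\binom{D(t)}{2a}\Big(\frac{2(t+a)}m\Big)^{t+a}\le C_\e^t\Big(\frac tn\Big)^{(2\alpha-1)a}.
\]
For small $\gamma$ this sums to $o(1)$ over $t\le\gamma n$. A connected subgraph $K$ of the double cover that contains a cycle, with projection $K'$, has $e(K)-v(K)\le2(e(K')-v(K'))$. So the double cover satisfies the same bound with $2\e$.

(c) Let $\omega=\sum_vd(v)^2/m=O(1)$. The expected numbers of cycles and paths of length $\ell$ are at most $\omega^\ell$ and $4m\omega^{\ell-1}$. The expected number of $\ell$-cycles through a vertex of degree above $\Delta_1$ is at most $\omega^{\ell-1}\sum_{d(v)>\Delta_1}d(v)^2/m$, which is small for large $\Delta_1$. Apply Markov's inequality with $C_0=2\sup_n\omega$.

(d) Choose $p\in(j/(j-1),2]$ with $\sum d(v)^p=O(n)$, and $\e>0$ with $1-1/p>1/(j-\e)$. Suppose $A$ violates (d). Let $W$ be the set of points at $A$ whose edges do not lead to private neighbours, and let $t=|W|$. Then $(j-\e)|A|\le t\le D(\gamma n)$ and $d(A)\le t+k|A|$. So for given $t$ there are at most $C^t(n/t)^{t/(j-\e)}$ pairs $(A,W)$.

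Some $2i$ points of $W$ are paired among themselves. The others are paired to vertices that each receive at least two of them. By \eqref{eq:sub}, this has probability at most
\[
\sum_i\binom t{2i}\Big(\frac tm\Big)^i\frac{(t-2i)!}{m^{t-2i}}\,[z^{t-2i}]\prod_v\big((1+z)^{d(v)}-d(v)z\big).
\]
For $x\ge0$ we have $\ln(e^x-x)\le\min\{x,x^2\}\le x^p$. So at $z=(t/n)^{1/p}$ the product is $e^{O(t)}$, and the coefficient is at most $e^{O(t)}(n/t)^{(t-2i)/p}$. As $1-1/p\le1/2$, the probability is at most $C^t(t/n)^{(1-1/p)t}$. The expected number of violations is thus at most $\sum_{t\le D(\gamma n)}(C(t/n)^c)^t=o(1)$ for small $\gamma$. \qed

\section{Proof of Theorem~\ref{thm:balance}}\label{sec:balance}

For a graph $H$ let $\df(H)=kv(H)-2\max|F|$, with the maximum over subgraphs $F$ of maximum degree at most $k$. Counting the $F$-degrees of $A$ gives $\df(H)\ge\beta_k(A,B)$. We use two known results.
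\begin{itemize}
\item (Bollob\'as and Riordan \cite{BR}.) If $\bd\to X$, a uniform configuration is simple with probability $e^{-o(n)}$. Moreover $G_{n,\bd}$ converges locally in probability to the unimodular Galton--Watson tree with degree law $X$.
\item (Salez \cite[Theorem 1]{Sa}.) If graphs $H_n$ of bounded average degree converge locally to this tree, then $\df(H_n)/v(H_n)\to\max_{[0,1]}\Phi$. His formula takes this form through the identity $u(x)+\mu x\psi(x)=k\Pr(\Bin(X,x)\le k)$.
\end{itemize}
Together these give (ii).

Let $j=\delta-k+1$ and $w(y)=\E(\Bin(X,y)-k)_+=u(y)+\mu y-k$. Define the symmetric function
\[
\Psi(x,y)=u(x)+u(y)+\mu xy-k,\qquad\text{so that}\qquad\Psi(1-z,y)=u(1-z)+w(y)-\mu zy .
\]
As $u$ is convex, $\Phi(t)=\min_x\Psi(x,\psi(t))$. Also $\psi(x)=\Pr(\Bin(X^*-1,x)<k)$, where $X^*$ is the size-biased version of $X$. Since $X\ge k+1$, $\psi$ is a decreasing bijection of $[0,1]$.

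In (iii) we have $u(1-z)\ge cz^j$ for all $z$, and $w(y)\ge cy^q$ for $y=1/t$ and infinitely many $t$. For these $y$, $\min_x\Psi(x,y)\ge cy^q-Cy^{j/(j-1)}$. This is positive for small $y$, which proves (iii).

It remains to prove (i). We perturb $G$ by independently deleting, with probability $\e$, either each edge or each vertex of degree at least some given $i$. The local limit is again a unimodular Galton--Watson tree. We mark its functions with a subscript $\e$.

\subsection{Strong balance implies $\Phi<0$}

Suppose $\Phi(x)\ge0$ with $0<x<1$, and delete edges. Then $u_\e(t)=u((1-\e)t)$ and $\psi_\e(t)=\psi((1-\e)t)$, so
\[
\Phi_\e\Big(\frac x{1-\e}\Big)=\Phi(x)+u((1-\e)\psi(x))-u(\psi(x))\ge\e\mu\psi(x)\psi(\psi(x)).
\]
So whp the perturbed graph has $\df\ge c\e n$.

Now thin $G$ for $\lceil\e m\rceil$ steps. For small $\e$ we can couple so that whp every deleted edge is marked. By \eqref{eq:reject}, whp $O(\e^{1+c})n$ steps are rejected. If $\bd$ were strongly $k$-balanced, Lemma~\ref{lem:thin}(ii) would give $\df=O(\e^{1+c})n$. This is a contradiction for small $\e$.

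\subsection{$\Phi<0$ implies strong balance}

We first show that each perturbation has $\max\Phi_\e=O(\e^2)$. Choose $p\in(j/(j-1),3]$ with $\E X^p<\infty$. A vertex falls below degree $k$ only if it loses $j$ of its first $\delta$ edges. Hence, with $C$ independent of $\e$,
\[
u_\e(1-z)\le C(\e^j+z^j),\qquad w_\e(y)\le\E\min\{Xy,(Xy)^3\}\le Cy^p .
\]
Also $\mu_\e\ge1$. For small $y$ take $z=(y/2C)^{1/(j-1)}$, and for small $z$ take $x=2Cz^{j-1}$. These choices give, respectively,
\begin{equation}\label{eq:ends}
\Psi_\e(1-z,y)\le C\e^j+Cy^p-zy/2<C\e^j,\qquad
\Psi_\e(x,1-z)\le C\e^j+Cx^p-Cz^j<C\e^j .
\end{equation}
So $\min_x\Psi_\e(x,y)\le C\e^j$ for $y$ in fixed neighbourhoods of 0 and 1. Outside them, $\min_x\Psi(x,y)$ is bounded above by a negative constant, and $\Psi_\e\to\Psi$ uniformly. The bound on $\max\Phi_\e$ follows.

\begin{claim}\label{cl:bip}
For every $\tau>0$ there is $\xi>0$ such that whp all disjoint $A,B$ with $|A|\ge\tau n$ have $d(A)+d(B)-2e(A,B)>\xi n$.
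\end{claim}

\begin{proof}
Let $q_1,q_2,q_3$ be the proportions of points in $A$, in $B$ and elsewhere, and let $h=-\sum q_i\ln q_i$. For small $\xi$, a violation has $q_1,q_2\ge c(\tau)$ and so $h\ge c(\tau)$. By Stirling's formula, given sets violate the claim in a uniform configuration with probability at most $e^{-(h-\xi')m}$, where $\xi'\to0$ as $\xi\to0$.

Place each vertex independently in one of the three classes, with probabilities $q_i$. As all degrees are at least 3, each partition with these proportions of points arises with probability at least $\prod_iq_i^{2mq_i/3}=e^{-2mh/3}$. So there are at most $e^{2mh/3}$ such partitions. There are $O(n^2)$ choices of the $q_i$, so the union bound is $e^{-\Omega(n)}$. This survives conditioning on simplicity.
\end{proof}

Fix $\tau$ and the corresponding $\xi$. Choose $I$ so that the vertices of degree above $I$ have total degree at most $\xi n/2$, and let $\e$ be small. Suppose that with probability not tending to 0, $G$ has disjoint sets $A,B$ with $|A|\ge\tau n$ and $\beta_k(A,B)\ge-\e^2n$. Choose such sets before perturbing. Let $A_i,B_i$ be their subsets of vertices of degree at least $i$.

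Up to $o(n)$, deleting edges whp raises $\beta_k(A,B)$ by $\e(d(A)-e(A,B))$. Deleting vertices of degree at least $i$ whp raises it by at least $\e k(|B_i|-|A_i|)$. Every perturbed graph whp has $\df=O(\e^2)n$. Therefore $d(A)-e(A,B)\le C\e n$, and $|B_i|-|A_i|\le C\e n$ for each $i\le I$. Summing over $i$ gives $d(B)-d(A)\le CI\e n+\xi n/2$. For small $\e$ these bounds contradict Claim~\ref{cl:bip}. So Definition~\ref{def:seq}(b) holds with $\theta=\e^2$. \qed

\section{Concluding remarks}

The condition $\delta\ge k+1$ cannot be relaxed for irregular limits. If $X\ge k$ and $0<\Pr(X=k)<1$, then whp some vertex has $k+1$ neighbours of degree $k$, and there is no $k$-factor.

Strongly balanced sequences exist for every tail that Theorem~\ref{thm:main} allows. In a $\delta$-regular graph,
\[
\beta_k(A,B)=-(1-k/\delta)\big(d(A)-e(A,B)\big)-(k/\delta)\big(d(B)-e(A,B)\big).
\]
So Claim~\ref{cl:bip} and Theorem~\ref{thm:balance}(i) give $\Phi<0$ on $(0,1)$ when $X=\delta$. By \eqref{eq:ends} and continuity, this persists when a small proportion of the degrees follow a power law of exponent above $2+1/(\delta-k)$.

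Two boundary cases are not decided here. One is the tail exponent $\alpha=1/(\delta-k+1)$. The other is that $\Phi\le0$ with a zero in $(0,1)$, where we expect the answer to depend on more than the limit $X$. It is natural to ask whether, also in that case, whp $G_{n,\bd}$ has property $\cA_k$ whenever it has a $k$-factor.

\end{document}
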